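# A null-vector proof of Cuenca's formula for the interpolation Macdonald operators at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenca expressed the commuting operators diagonalized by the interpolation Macdonald functions in terms of Hall–Littlewood functions and their inhomogeneous analogues. We give a short proof of his theorem. The Hall–Littlewood coefficients of the symbol of Okounkov's difference operator are polynomials in the spectral parameter. Their leading terms are the inhomogeneous Hall–Littlewood polynomials, essentially by definition, and all their roots come from an explicit null vector of a matrix.

## 1. Introduction

Let $I_\mu$ be the interpolation Macdonald functions, and define an operator $A(u)$ on symmetric functions by

$$
A(u)\,I_\mu=\prod_{i\ge1}\frac{q^{\mu_i}-t^{i-1}u}{1-t^{i-1}u}\;I_\mu . \tag{1}
$$

Write $(u;t)_k=(1-u)(1-tu)\cdots(1-t^{k-1}u)$. The main result of Cuenca's paper is the following; the definitions are recalled in Section 2.

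**Theorem** (Cuenca [C, Theorem 3.2]). *One has*

$$
A(u)=1+\sum_{k\ge1}\frac{A^k}{(u;t)_k},\qquad
A^k=\sum_{\ell(\lambda)=k}t^{|\lambda|}\,F_\lambda\,Q_\lambda^{*}.
$$

*Here $Q_\lambda$ and $F_\lambda$ are the Hall–Littlewood and inhomogeneous Hall–Littlewood functions with parameter $t^{-1}$, and $Q_\lambda^*$ is the adjoint of multiplication by $Q_\lambda$ for the Macdonald $(q,t)$ scalar product.*

### Previous proofs

Nazarov and Sklyanin [NS] proved the homogeneous analogue, which follows from the theorem by taking top-degree terms. They applied their operator to the Macdonald reproducing kernel and obtained a determinantal identity, which they proved by induction and the Pieri rule. Related refined Cauchy identities in the homogeneous case appear in [W, WZ].

The same reduction turns the theorem into an inhomogeneous refined Cauchy identity, stated below as Proposition 2. I know of two earlier proofs of that identity.

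* Cuenca [C, §4.4] expands the determinant over subsets and extracts the coefficient of $Q_\lambda$. He then expands both sides further over permutations, groups the terms according to ordered $\ell(\lambda)$-tuples of indices, and evaluates each group by a multivariate summation lemma. That lemma is in turn deduced from the eigenvalues of Macdonald's difference operators.
* Petrov [P] obtains the identity by degenerating a more general one for spin Hall–Littlewood functions. His proof uses the Yang–Baxter equation, an Izergin–Korepin type evaluation, and a further identity between two determinants.

### What is new

The theorem is Cuenca's; the contribution here is its proof. We keep the two routine steps, namely the use of the reproducing kernel [NS] and the expansion over subsets [C]. We replace the main step by the observation that the matrix has an explicit null vector when $u=t^{-m}$ and the second alphabet has $m$ variables (Lemma 1). Checking this takes one telescoping product.

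As a result, the matching of permutation sums, the summation lemma and the spectral theory of Macdonald's operators are no longer needed, and no induction or case analysis replaces them. The proof also yields the existence of the functions $F_\lambda$, which requires a separate stability argument in [C, §2.5]. Finding factors of a determinant through null vectors is a classical technique [Kr, §2.4]. Here the determinant itself does not factor, and we apply the technique to its Hall–Littlewood coefficients.

No result of [C], [NS] or [P] is used. We need only the basic facts listed in Section 2 and Okounkov's difference equation. That equation is also the starting point of [C], where it is quoted. For completeness, its standard proof is given in the Appendix.

## 2. Definitions

Put $s=t^{-1}$. Let $\Lambda=\mathbb Q(q,t)[p_1,p_2,\dots]$ be the algebra of symmetric functions, and $\Lambda_N$ the algebra of symmetric polynomials in $x_1,\dots,x_N$. We extend scalars to $\mathbb Q(q,t,u)$ when needed. (Expanding at $u=0$ gives the power series convention of [C].) Define homomorphisms

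$$
\pi_N:\Lambda\to\Lambda_N,\qquad p_n\mapsto x_1^n+\dots+x_N^n+\frac{t^{Nn}}{1-t^n}.
$$

These are the maps $\widetilde\pi_N^\infty$ of [C, Remark 2.8]. The map $\pi_N$ shifts the $p_n$ by constants and then restricts to $N$ variables. Hence it is a bijection between the subspaces of degree at most $N$, and this bijection is defined over $\mathbb Q(t)$.

**Interpolation functions** ([Kn, S]; see [Ol, §2] for this notation). For a partition $\nu$ with $\ell(\nu)\le N$, put

$$
\bar\nu=(q^{-\nu_1},\,q^{-\nu_2}t,\,\dots,\,q^{-\nu_N}t^{N-1}).
$$

For $\ell(\mu)\le N$ there is a unique $I_{\mu|N}\in\Lambda_N$ of degree $|\mu|$, with coefficient $1$ at $x^\mu$, that vanishes at all $\bar\nu$ with $|\nu|\le|\mu|$ and $\nu\ne\mu$. It does not vanish at $\bar\mu$. The functions $I_\mu$ form a basis of $\Lambda$. They are determined by $\pi_NI_\mu=I_{\mu|N}$ for $N\ge\ell(\mu)$, and they satisfy $\pi_NI_\mu=0$ for $N<\ell(\mu)$.

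**Hall–Littlewood functions** [M, Ch. III, §§1, 2, 4]. Let $\ell(\lambda)=k\le N$. Let $m_i$ be the multiplicity of $i$ in $\lambda$, with $m_0=N-k$. Then

$$
P_\lambda(x_1,\dots,x_N)=\frac1{v_{\lambda,N}}\sum_{\sigma\in S_N}\sigma\Bigg(x^\lambda\prod_{i<j}\frac{x_i-sx_j}{x_i-x_j}\Bigg),
\qquad
v_{\lambda,N}=\prod_{i\ge0}\prod_{j=1}^{m_i}\frac{1-s^j}{1-s},
$$

and $Q_\lambda=P_\lambda\prod_{i\ge1}(s;s)_{m_i}$. One has $P_\emptyset=1$. The $Q_\lambda$ form a homogeneous basis of $\Lambda$. In $m$ variables, $P_\lambda$ and $Q_\lambda$ vanish if $\ell(\lambda)>m$, and the remaining $Q_\lambda$ are linearly independent.

Let $y=(y_1,y_2,\dots)$ be a second alphabet. For $J\subseteq\{1,\dots,N\}$, write $x_J=(x_j)_{j\in J}$. The Cauchy identity [M, III (4.4)], with each $y_l$ replaced by $ty_l$, reads

$$
\prod_{j\in J}H(x_j)=\sum_\lambda t^{|\lambda|}P_\lambda(x_J)\,Q_\lambda(y),
\qquad\text{where}\quad
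H(z)=\prod_{l}\frac{1-y_lz}{1-ty_lz}. \tag{2}
$$

**Inhomogeneous Hall–Littlewood functions** [C, Definition 2.1]. For $\ell(\lambda)=k\le N$, put

$$
F_{\lambda|N}=\frac1{v_{\lambda,N}}\sum_{\sigma\in S_N}\sigma\Bigg(x^\lambda\prod_{i=1}^k\Big(1-\frac{t^{N-1}}{x_i}\Big)\prod_{i<j}\frac{x_i-sx_j}{x_i-x_j}\Bigg),
$$

and put $F_{\lambda|N}=0$ for $\ell(\lambda)>N$. The function $F_\lambda$ is the unique symmetric function over $\mathbb Q(t)$ with $\pi_NF_\lambda=F_{\lambda|N}$ for all $N$. We do not assume that it exists; this is shown in Section 4.

The definition of $F_{\lambda|N}$ can be restated as

$$
F_{\lambda|N}=\sum_{|J|=k}w_J\,P_\lambda(x_J),
\qquad
w_J=\prod_{i\in J}\Big(1-\frac{t^{N-1}}{x_i}\Big)\prod_{i\in J,\ j\notin J}\frac{x_i-sx_j}{x_i-x_j}. \tag{3}
$$

Indeed, $w_{\{1,\dots,k\}}$ is invariant under $S_k\times S_{N-k}$, and $v_{\lambda,N}=v_{\lambda,k}\,v_{\emptyset,N-k}$. So this subgroup contributes $w_{\{1,\dots,k\}}P_\lambda(x_1,\dots,x_k)P_\emptyset(x_{k+1},\dots,x_N)$, and its other cosets give the other terms of (3).

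**Adjoints.** For the Macdonald scalar product [M, Ch. VI, §2], the map $f\mapsto f^*$ is the algebra homomorphism given by

$$
p_n^*=n\,\frac{1-q^n}{1-t^n}\,\frac{\partial}{\partial p_n}. \tag{4}
$$

## 3. The determinant and its null vector

Fix $N\ge1$, let $V(x)=\prod_{i<j}(x_i-x_j)$, and put

$$
\Delta(u;h_1,\dots,h_N)=\frac1{V(x)}\det_{1\le i,j\le N}\left[\Big(1-\frac{t^{N-1}}{x_j}\Big)x_j^{N-i}\,h_j+t^{N-1}\Big(\frac1{x_j}-u\Big)(sx_j)^{N-i}\right]. \tag{5}
$$

Expand by linearity in the columns, taking the first summand for $j\in J$ and the second for $j\notin J$. Each term is a multiple of the Vandermonde determinant in the variables $x_j$ $(j\in J)$ and $sx_j$ $(j\notin J)$. Therefore

$$
\Delta(u;h_1,\dots,h_N)=\sum_Jc_J(u)\prod_{j\in J}h_j,
\qquad
c_J(u)=t^{\binom N2-\binom{|J|}2}\,w_J\prod_{j\notin J}\Big(\frac1{x_j}-u\Big). \tag{6}
$$

The power of $t$ here is $t^{(N-1)r}s^{\binom r2}$ with $r=N-|J|$. From now on, write

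$$
\Delta(u)=\Delta\big(u;H(x_1),\dots,H(x_N)\big).
$$

**Lemma 1.** *Let $0\le m\le N-1$. If $y=(y_1,\dots,y_m)$ consists of $m$ variables, then $\Delta(s^m)=0$.*

*Proof.* The polynomial

$$
\varphi(z)=\prod_{l=1}^m(1-ty_lz)\prod_{r=m}^{N-2}(1-s^rz)
$$

has degree $N-1$ and satisfies

$$
(1-s^mz)\,\varphi(sz)=\prod_{l=1}^m(1-y_lz)\prod_{r=m}^{N-1}(1-s^rz)=(1-s^{N-1}z)\,H(z)\,\varphi(z).
$$

Write $\varphi(z)=\sum_{i=1}^Na_iz^{N-i}$. In the matrix in (5), with $u=s^m$ and $h_j=H(x_j)$, take the linear combination of the rows with coefficients $a_1,\dots,a_N$. Its $j$-th entry is

$$
\frac{t^{N-1}}{x_j}\Big[(1-s^mx_j)\,\varphi(sx_j)-(1-s^{N-1}x_j)\,H(x_j)\,\varphi(x_j)\Big]=0 .
$$

So the rows are linearly dependent. ∎

**Proposition 2** (equivalent to [C, Proposition 4.2]). *As formal series in $y=(y_1,y_2,\dots)$,*

$$
\frac{\Delta(u)}{(u;t)_N}=\sum_\lambda\frac{t^{|\lambda|}}{(u;t)_{\ell(\lambda)}}\,F_{\lambda|N}\,Q_\lambda(y).
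$$

*Proof.* By (6) and (2),

$$
\Delta(u)=\sum_{\ell(\lambda)\le N}t^{|\lambda|}g_\lambda(u)\,Q_\lambda(y),
\qquad
g_\lambda(u)=\sum_Jc_J(u)\,P_\lambda(x_J).
$$

Fix $\lambda$ of length $k\le N$. We determine the polynomial $g_\lambda(u)$ from its leading coefficient and its roots.

*Leading coefficient.* The polynomial $c_J(u)$ has degree $N-|J|$, and $P_\lambda(x_J)=0$ for $|J|<k$. Hence $\deg_u g_\lambda\le N-k$, and only the sets with $|J|=k$ contribute to the coefficient of $u^{N-k}$. By (6) and (3), this coefficient is

$$
(-1)^{N-k}\,t^{\binom N2-\binom k2}\,F_{\lambda|N}.
$$

*Roots.* Let $k\le m\le N-1$. By Lemma 1,

$$
\sum_{\ell(\nu)\le m}t^{|\nu|}g_\nu(s^m)\,Q_\nu(y_1,\dots,y_m)=0 .
$$

The $Q_\nu$ in this sum are homogeneous and linearly independent, so $g_\lambda(s^m)=0$. This gives $N-k$ distinct roots.

Consequently

$$
g_\lambda(u)=F_{\lambda|N}\prod_{m=k}^{N-1}(1-t^mu)=F_{\lambda|N}\,\frac{(u;t)_N}{(u;t)_k}.\qquad∎
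$$

## 4. Proof of the theorem

Let $T_j$ be the shift $x_j\mapsto qx_j$. Okounkov's operator [Ok], in the normalization of [C, §3.1] without the denominator $(u;t)_N$, is

$$
D_N(u)=\Delta(u;T_1,\dots,T_N)=\sum_Jc_J(u)\prod_{j\in J}T_j .
$$

Entries in different columns commute, so the determinant is unambiguous. Okounkov's difference equation (see the Appendix) is

$$
D_N(u)\,I_{\mu|N}=\prod_{i=1}^N(q^{\mu_i}-t^{i-1}u)\;I_{\mu|N}. \tag{7}
$$

Comparing (1) and (7) on the basis $\{I_\mu\}$ gives

$$
\pi_N\,A(u)=\frac{D_N(u)}{(u;t)_N}\,\pi_N . \tag{8}
$$

Following [NS], consider the reproducing kernel

$$
\Pi=\exp\Bigg(\sum_{n\ge1}\frac1n\,\frac{1-t^n}{1-q^n}\,p_n\,p_n(y)\Bigg).
$$

It is an invertible symmetric formal series in $y$ with coefficients in $\Lambda$, and our operators act on these coefficients. Since the $Q_\lambda(y)$ form a basis, there are unique symmetric functions $G_\lambda$ over $\mathbb Q(q,t,u)$ such that

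$$
A(u)\,\Pi=\Pi\sum_\lambda\frac{t^{|\lambda|}}{(u;t)_{\ell(\lambda)}}\,G_\lambda\,Q_\lambda(y). \tag{9}
$$

By (4), $Q_\lambda^*\Pi=Q_\lambda(y)\,\Pi$. Moreover, a linear operator on $\Lambda$ is determined by its action on $\Pi$, because the coefficient of $p_\mu(y)$ in $\Pi$ is a nonzero multiple of $p_\mu$. So (9) says that

$$
A(u)=\sum_\lambda\frac{t^{|\lambda|}}{(u;t)_{\ell(\lambda)}}\,G_\lambda\,Q_\lambda^* . \tag{10}
$$

This sum is finite on each element of $\Lambda$, since $Q_\lambda^*$ lowers degree by $|\lambda|$.

It remains to identify $G_\lambda$. The shift $T_j$ adds $(q^n-1)x_j^n$ to $\pi_Np_n$. It therefore multiplies $\pi_N\Pi$ by

$$
\exp\Bigg(\sum_{n\ge1}\frac{t^n-1}{n}\,x_j^n\,p_n(y)\Bigg)=H(x_j).
$$

Hence $D_N(u)\,\pi_N\Pi=\Delta(u)\,\pi_N\Pi$. Apply $\pi_N$ to (9), use (8), and cancel $\pi_N\Pi$. This gives

$$
\frac{\Delta(u)}{(u;t)_N}=\sum_\lambda\frac{t^{|\lambda|}}{(u;t)_{\ell(\lambda)}}\,(\pi_NG_\lambda)\,Q_\lambda(y).
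$$

By Proposition 2, $\pi_NG_\lambda=F_{\lambda|N}$ for every $N$. Taking $N\ge\deg G_\lambda$ shows that $G_\lambda$ has coefficients in $\mathbb Q(t)$. Thus $F_\lambda$ exists and equals $G_\lambda$. Since $F_\emptyset=Q_\emptyset=1$, grouping the terms of (10) by $\ell(\lambda)$ gives the theorem. ∎

## Appendix. Proof of Okounkov's equation (7)

This is the standard vanishing argument, which goes back to [KS] and [Ok].

First, $D_N(u)$ preserves $\Lambda_N$ and does not raise degree. Indeed, with $h_j=T_j$, the $(i,j)$ entry in (5) maps polynomials to polynomials and raises degree by at most $N-i$. This is clear for $i<N$, and for $i=N$ the entry equals $T_j-u+t^{N-1}x_j^{-1}(1-T_j)$. So the determinant sends $f\in\Lambda_N$ to a skew-symmetric polynomial of degree at most $\deg f+\deg V$, which is divisible by $V$.

Next, let $\nu$ be a partition with $\ell(\nu)\le N$, and let $\mathbf 1_J$ be the indicator vector of $J$. The coordinates of $\bar\nu$ are distinct and nonzero, so

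$$
(D_N(u)f)(\bar\nu)=\sum_Jc_J(u)\big|_{x=\bar\nu}\;f\big(\overline{\nu-\mathbf 1_J}\big),
$$

where the bar is defined for any integer vector by the same formula. If $\nu-\mathbf 1_J$ is not a partition, one of two things happens:

* $\nu_i=\nu_{i+1}$ for some $i<N$ with $i\in J$ and $i+1\notin J$, so that $x_i=sx_{i+1}$ at $\bar\nu$;
* $\nu_N=0$ and $N\in J$, so that $x_N=t^{N-1}$ at $\bar\nu$.

In both cases $w_J$ vanishes at $\bar\nu$. Hence, for $f=I_{\mu|N}$ and $|\nu|\le|\mu|$, only $J=\emptyset$ can contribute. Since $c_\emptyset(u)|_{x=\bar\mu}=\prod_{i=1}^N(q^{\mu_i}-t^{i-1}u)$, the two sides of (7) agree at every $\bar\nu$ with $|\nu|\le|\mu|$.

Finally, these values determine an element of $\Lambda_N$ of degree at most $|\mu|$. This is because the matrix $\big[I_{\kappa|N}(\bar\nu)\big]_{|\kappa|,|\nu|\le|\mu|}$ is triangular with nonzero diagonal, and its size is the dimension of that space. This proves (7). ∎

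## References

Statement numbers in [C] refer to the arXiv version.

[C] C. Cuenca, *Interpolation Macdonald operators at infinity*, Adv. in Appl. Math. 101 (2018); arXiv:1712.08014.

[Kn] F. Knop, *Symmetric and non-symmetric quantum Capelli polynomials*, Comment. Math. Helv. 72 (1997), 84–100.

[KS] F. Knop and S. Sahi, *Difference equations and symmetric polynomials defined by their zeros*, Int. Math. Res. Not. 1996, no. 10, 473–486.

[Kr] C. Krattenthaler, *Advanced determinant calculus*, Sém. Lothar. Combin. 42 (1999), Art. B42q.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[NS] M. Nazarov and E. Sklyanin, *Macdonald operators at infinity*, J. Algebraic Combin. 40 (2014), 23–44; arXiv:1212.2960.

[Ok] A. Okounkov, *Binomial formula for Macdonald polynomials and applications*, Math. Res. Lett. 4 (1997), 533–553.

[Ol] G. Olshanski, *Interpolation Macdonald polynomials and Cauchy-type identities*, J. Combin. Theory Ser. A 162 (2019); arXiv:1712.08018.

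[P] L. Petrov, *Refined Cauchy identity for spin Hall–Littlewood symmetric rational functions*, J. Combin. Theory Ser. A 184 (2021); arXiv:2007.10886.

[S] S. Sahi, *Interpolation, integrality, and a generalization of Macdonald's polynomials*, Int. Math. Res. Not. 1996, no. 10, 457–471.

[W] S. O. Warnaar, *Bisymmetric functions, Macdonald polynomials and $\mathfrak{sl}_3$ basic hypergeometric series*, Compos. Math. 144 (2008), 271–303.

[WZ] M. Wheeler and P. Zinn-Justin, *Refined Cauchy/Littlewood identities and six-vertex model partition functions: III. Deformed bosons*, Adv. Math. 299 (2016); arXiv:1508.02236.
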